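\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BA}{\mathscr{A}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ww}{\mathfrak{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Teo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\title[Busemann points of nilpotent Cayley graphs]
{Geodesic rays in nilpotent Cayley graphs and their Busemann points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent group, horoboundary, Busemann point, word metric, balayage area}
\subjclass[2020]{20F65, 20F18, 20F69}

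\begin{document}

\begin{abstract}
Bodart and Tashiro conjectured that Cayley graphs of virtually 2-step nilpotent groups have finitely many orbits of Busemann points.
We disprove the conjecture: the free 2-step nilpotent group of rank three, with its standard generators, has a continuum of them.
For suitable generators, so does every group of polynomial growth that is not virtually of step at most two.
On the other hand, we prove that the conjecture is true up to bounded functions, for all virtually 2-step nilpotent groups and all generating sets.
Finally, we determine the torsion-free nilpotent groups all of whose Cayley graphs have countably many Busemann points, apart from those of step two with commutator subgroup $\Z^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{horoboundary} of a proper metric space was introduced by Gromov \cite{Gro81}.
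Its \emph{Busemann points} are those reached along almost geodesic rays \cite{Rie02}; in a graph, genuine geodesic rays suffice \cite{WW06}.
For a Cayley graph, one reason to ask how large these sets are is an observation of Karlsson, recalled in \cite{BT24}: a finite orbit in the horoboundary yields a homomorphism from a finite-index subgroup onto $\Z$.

Every Cayley graph of $\Z^d$ has finitely many orbits of Busemann points \cite{Dev02}.
Walsh found finite orbits in all nilpotent groups \cite{Wal11}, and Tointon and Yadin conjectured that groups of polynomial growth have only countably many Busemann points \cite{TY16}.
Bodart and Tashiro \cite{BT24} proved that there are finitely many orbits for torsion-free 2-step nilpotent groups with cyclic commutator subgroup.
They also found a continuum of Busemann points in one group of step three, the Cartan group with its standard generators.
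This led them to the following refinement.

\medskip
\noindent\textbf{Conjecture} (\cite[Conjecture 1(b)]{BT24})\textbf{.}
\emph{If $\Gamma$ is virtually 2-step nilpotent and $S$ is a finite generating set, then $(\Gamma,S)$ has finitely many orbits of Busemann points. In particular, it has countably many Busemann points.}
\medskip

They added that filiform groups, such as the Engel group, might also have countably many.
We show that both expectations fail, and we identify what remains true.

Our tool is the area correction of Le Donne, Nicolussi Golo and Sambusetti \cite[proof of Proposition 4.1]{LNS17}.
In the Heisenberg group, translating an arc with chord $\lambda$ by a vector $\epsilon\perp\lambda$ costs length $2|\epsilon|$ and changes the balayage area by $|\epsilon||\lambda|$.
With $|\epsilon|$ of order $1/|\lambda|$, those authors absorb a bounded vertical error at vanishing cost, and deduce that a Riemannian and a subRiemannian metric have the same horoboundary.
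In a Cayley graph $\epsilon$ cannot be shorter than a generator, so we keep $\epsilon$ fixed and vary the chord.
If we pay for the generator, we obtain corrections of bounded cost.
If we borrow it from elsewhere in the same word, we obtain corrections of no cost.
If the available chords have very different sizes, the areas cannot cancel, and the word is the only geodesic between its endpoints.

\subsection{Detailed results}
All groups are finitely generated, and all generating sets are finite and symmetric.
We denote by $\F=\langle a,b,c\rangle$ the free 2-step nilpotent group of rank three.
The \emph{Engel group} is the quotient of the free 3-step nilpotent group on $a,b$ by the relation $[b,[a,b]]=1$.

\begin{Teo}\label{TEO1}
Let $\Gamma$ be virtually nilpotent.
Assume that $\Gamma$ contains a copy of $\F$, or that $\Gamma$ is not virtually of step at most two.
Then, for some generating set, $\Gamma$ has a continuum of Busemann points, and hence of orbits of Busemann points.
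For $\F$ and for the Engel group one can take the standard generators.
\end{Teo}

In $\F$, the rays are the words $a^{n_1}b^{n_2}c^{n_3}a^{n_4}\cdots$ with rapidly increasing exponents.
Finite words of this kind appear in the work of Lejeune, Rigo and Rosenfeld \cite{LRR20}, who showed that they are alone in their class for the 2-binomial equivalence.
Proposition~\ref{prop:three} is a variant of their result, for which we give a short proof.

Next, we prove that the failure of the conjecture is invisible up to bounded functions.

\begin{Teo}\label{TEO2}
Let $\Gamma$ be virtually of step at most two, with any generating set.
Then there are finitely many Busemann functions $b_1,\dots,b_r$ such that every Busemann function differs from one of them by a bounded function.
\end{Teo}

This does not extend to step three, by the example of the Cartan group in \cite{BT24}.
The proof also draws on two earlier ideas: the splitting of a curve into boundedly many arcs, from Burago \cite{Bur92}, and the use of variations whose first-order effect cancels, from Stoll \cite{Sto98} and \cite{LNNR25}.

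We then come back to the exact statement.

\begin{Teo}\label{TEO3}
Let $\Gamma$ be torsion-free and nilpotent. Consider the following assertions:
\begin{enumerate}[label=(\alph*)]
\item\label{Ca} for every generating set, $\Gamma$ has finitely many orbits of Busemann points;
\item\label{Cb} for every generating set, $\Gamma$ has countably many Busemann points;
\item\label{Cc} $\Gamma$ has step at most two and contains no copy of $\F$;
\item\label{Cd} $\Gamma$ has step at most two, and either $[\Gamma,\Gamma]$ is cyclic or $\Gamma$ has an abelian normal subgroup with cyclic quotient.
\end{enumerate}
Then \ref{Cd}$\Rightarrow$\ref{Ca}$\Rightarrow$\ref{Cb}$\Rightarrow$\ref{Cc}.
The four assertions are equivalent, unless $\Gamma$ has step two and $[\Gamma,\Gamma]\simeq\Z^2$.
\end{Teo}

The case of cyclic $[\Gamma,\Gamma]$ is \cite[Theorem A]{BT24}, which we use.
The other case of \ref{Cd} allows commutator subgroups of any rank.
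We do not settle the groups that satisfy \ref{Cc} but not \ref{Cd}.

\begin{Cor}\label{COR}
Let $H$ be the discrete Heisenberg group.
Then $H\times H\times H$ has one Cayley graph with finitely many orbits of Busemann points, and another with a continuum of them.
\end{Cor}

Section~\ref{sec:prel} fixes the notation and states the area formulas.
In Section~\ref{sec:rigid} we construct rigid rays and prove Theorem~\ref{TEO1}.
Section~\ref{sec:bounded} treats corrections of bounded cost and ends with the proof of Theorem~\ref{TEO2}.
Section~\ref{sec:free} treats corrections of no cost, from which we get Theorem~\ref{TEO3} and Corollary~\ref{COR}.
Appendix~\ref{sec:app} contains a lemma of linear algebra.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}
Let $d$ be the word metric of $(\Gamma,S)$.
The \emph{Busemann function} of a geodesic ray $\gamma=(\gamma_m)_{m\ge0}$ is
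\[
b_\gamma(x):=\lim_{m\to\infty} \big(d(x,\gamma_m)-m\big).
\]
The sequence is integer-valued, non-increasing and bounded below, so it is eventually constant.
A \emph{Busemann point} is a Busemann function modulo constants.
Removing an initial segment of $\gamma$ does not change its Busemann point, and $\Gamma$ acts on Busemann points by translating rays.
We identify a ray issued from the identity $e$ with the infinite word that it spells. For such a ray $b_\gamma(e)=0$.

The next criterion is well known; compare \cite{Wal11,BT24}.

\begin{Lem}\label{lem:crit}
Let $\gamma,\eta$ be geodesic rays.
\begin{enumerate}[label=(\roman*)]
\item If for infinitely many $k$ there is $m$ with $d(\eta_k,\gamma_m)\le m-k+C$, then $b_\gamma\le b_\eta+C$.
\item Assume that $\gamma_0=\eta_0=e$ and that, for all $m$, there is only one geodesic from $e$ to $\gamma_m$. If $b_\gamma=b_\eta$, then $\gamma=\eta$.
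\end{enumerate}
\end{Lem}
\begin{proof}
In (i) we have $b_\gamma(x)\le d(x,\eta_k)+b_\gamma(\eta_k)\le d(x,\eta_k)-k+C$, and we let $k\to\infty$.
In (ii) we have $b_\gamma(\eta_k)=-k$, so $d(\eta_k,\gamma_m)=m-k$ for large $m$.
Thus $\eta_k$ lies on a geodesic from $e$ to $\gamma_m$, and $\eta_k=\gamma_k$.
\end{proof}

\subsection{The quotient graph}\label{sub:graph}
Let $N\lhd\Gamma$ be a torsion-free nilpotent subgroup of finite index.
Set $V:=(N/[N,N])\otimes\R$, and write $\bar n\in V$ for the image of $n\in N$.
The finite group $\Gamma/N$ acts on $V$ by conjugation.

Let $Y$ be the finite directed graph with vertices $v\in N\backslash\Gamma$ and an edge $(v,s)$ from $v$ to $vs$ for each $s\in S$.
Choose coset representatives $g_v$, with $g_N=e$, and give the edge $(v,s)$ the \emph{label} $g_vsg_{vs}^{-1}\in N$.
The label $\tau(u)$ of a path $u$ is the product of the labels of its edges.
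If $u$ goes from $v$ to $v'$, its lift starting at $ng_v$ ends at $n\tau(u)g_{v'}$.
At each vertex $v$, every $n\in N$ is the label of a closed path of length $d(e,g_v^{-1}ng_v)$.

\subsection{Balayage area and rearrangement of words}\label{sub:area}
Assume that $N$ has step at most two.
We write $Z:=[N,N]$ additively, as a lattice in $\zz:=Z\otimes\R$, and we fix norms on $V$ and $\zz$.
There is a skew-symmetric bilinear map $[\cdot,\cdot]:V\times V\to\zz$ such that
\begin{equation}\label{eq:comm}
gh=hg\cdot[\bar g,\bar h],\qquad g,h\in N.
\end{equation}
A word $w=s_1\cdots s_k$, with letters in a fixed finite subset of $N$, projects to the polygon $X_j:=\bar s_1+\dots+\bar s_j$.
We call the vectors $X_j-X_i$ its \emph{chords}. Its \emph{balayage area} is
\[
\BA(w):=\frac12\sum_j[X_{j-1},\bar s_j]=\frac12\sum_{p<q}[\bar s_p,\bar s_q].
\]
A \emph{rearrangement} of $w$ is a word $w'$ obtained by permuting its letters.
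By \eqref{eq:comm}, the product of $w'$ is the product of $w$ times
\begin{equation}\label{eq:inv}
\BA(w')-\BA(w)=\sum[\bar s_q,\bar s_p]\in Z,
\end{equation}
where the sum is over the pairs $p<q$ whose order is inverted.
Whenever an operation on a word multiplies its product by $z\in Z$, we call $z$ its \emph{change}.
Changes made in disjoint subwords add up.

The following is the discrete form of the area correction of \cite{LNS17}.
\emph{At time $i$} means just after the $i$-th letter of the original word.

\begin{Lem}\label{lem:lever}
\begin{enumerate}[label=(\roman*)]
\item For $l=1,\dots,K$, insert $g_l$ at time $i_l$ and $g_l^{-1}$ at time $j_l$, where the $g_l$ belong to a fixed finite subset of $N$. The change is
\[
\sum_l[\bar g_l,X_{j_l}-X_{i_l}]+O(K^2).
\]
\item For $l=1,\dots,K$, move the letter $s_{i_l}$ to time $j_l$, forwards or backwards, where the $i_l$ are distinct. The change is
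\[
\sum_l[X_{j_l}-X_{i_l},\bar s_{i_l}]+O(K^2).
\]
\end{enumerate}
The implied constants depend only on the finite sets involved.
\end{Lem}
\begin{proof}
For (i), move the inserted elements to the front, keeping their order.
By \eqref{eq:comm}, an element $g$ inserted at time $i$ contributes $[X_i,\bar g]$.
The product of the inserted elements lies in $Z$ and is $O(K^2)$.
Assertion (ii) follows from \eqref{eq:inv}, since only $O(K^2)$ pairs consist of two moved letters.
\end{proof}

\section{Rigid geodesic rays}\label{sec:rigid}

We say that a finite word is \emph{rigid} if no other rearrangement of it has the same product.
Prefixes of rigid words are rigid.
An infinite word is rigid if all its prefixes are.
We give two families of rigid words, each with the cardinality of the continuum, and then choose generators that turn them into geodesic rays.

\begin{Prop}\label{prop:three}
Let $N$ have step two.
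Let $a_1,a_2,a_3\in N$, with indices taken modulo $3$, be such that the three vectors $e_j:=[\bar a_{j-1},\bar a_j]$ are linearly independent.
If
\[
n_j>3(n_1+\dots+n_{j-1})^3\qquad\text{for all }j\ge1,
\]
then the word $a_1^{n_1}a_2^{n_2}a_3^{n_3}a_4^{n_4}\cdots$ is rigid.
\end{Prop}

\begin{Prop}\label{prop:engel}
Let $N$ be torsion-free nilpotent, with rational Mal'cev Lie algebra $\nn=\nn^1\supset\nn^2\supset\cdots$ filtered by its lower central series.
Let $a=\exp A$ and $b=\exp B$ be elements of $N$ with $[A,[A,B]]\notin\nn^4$.
There is $\kappa>0$ with the following property. If
\[
x_j>\kappa\, j\,(1+x_1+\dots+x_{j-1})^2\qquad\text{for all }j\ge1,
\]
then the word $a^{x_1}b\,a^{x_2-x_1}b\,a^{x_3-x_2}b\cdots$ is rigid.
\end{Prop}

\subsection{Proof of Proposition~\ref{prop:three}}
Let $w$ be a prefix made of entire blocks $a_j^{n_j}$, and let $w'\ne w$ be a rearrangement with the same product.
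We match the letters of $w$ and $w'$ so that equal letters are never inverted.
By \eqref{eq:inv}, an inverted pair from blocks $i<j$ contributes
\[
-e_j\quad\text{if } j-i\equiv1,\qquad\qquad +e_{j+1}\quad\text{if } j-i\equiv2 \pmod 3.
\]
Call it \emph{negative} or \emph{positive} accordingly.
The total change is zero, so each of $e_1,e_2,e_3$ occurs equally often with the two signs.
In particular, positive pairs exist.

Choose a positive pair $(p,q)$ whose later letter $q$ lies in a block $T$ with $T$ maximal.
Then $q$ precedes $p$ in $w'$, and $p$ lies in a block $i\le T-2$ with $i\equiv T-2$.
Set $L:=n_1+\dots+n_{T-2}\ge1$.

Every letter of block $T-1$ that precedes $p$ in $w'$ contributes $-e_{T-1}$ together with $p$.
By the maximality of $T$, all contributions $+e_{T-1}$ come from pairs within the first $T-2$ blocks, so there are at most $L^2$ of them.
Hence
\begin{equation}\label{eq:few}
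\text{at most $L^2$ letters of block $T-1$ precede $q$ in $w'$.}
\end{equation}
Each of the other letters of block $T-1$ contributes $-e_T$ together with $q$.

We now count the contributions $+e_T$.
At most $L^2$ of them come from pairs within the first $T-2$ blocks.
Any other comes from a pair $(p',q')$ with $q'$ in block $T-1$ and $p'$ an earlier copy of the letter $a_T$.
In $w'$ the letter $q'$ precedes $p'$, and $p'$ precedes $q$ because they are equal letters.
By \eqref{eq:few} there are at most $L^2$ choices for $q'$, and there are at most $L$ for $p'$.
We conclude that $n_{T-1}-L^2\le L^2+L^3$, against the hypothesis $n_{T-1}>3L^3$.
\qed

\subsection{Proof of Proposition~\ref{prop:engel}}
We pass to the quotient by a hyperplane of $\nn^3$ that contains $\nn^4$ but not $[A,[A,B]]$.
Set $B_2:=[A,B]$ and $B_3:=[A,B_2]\neq0$.
Then $[B,B_2]=\theta B_3$ for some $\theta\in\Q$.
With $B_1:=B-\theta A$, the vectors $B_1,B_2,B_3$ form a basis of an abelian subalgebra preserved by $\ad A$.
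We can write $b=\exp(B')\exp(\theta A)$ with $B'\in B_1+\spn(B_2,B_3)$.

Consider a word with $n$ letters $a$ and $k$ letters $b$, in which the $i$-th $b$ is preceded by $x_i$ letters $a$.
Put $t_i:=x_i+(i-1)\theta$. The product of the word is
\[
\exp\Big(kB'+\sum_it_i\,[A,B']+\frac12\sum_it_i^2\,B_3\Big)\exp\big((n+k\theta)A\big),
\]
and $B',[A,B'],B_3$ are independent.
So it is enough to show that integers $0\le x_1'\le\dots\le x_k'$ with
\begin{equation}\label{eq:moments}
\sum_i x_i'=\sum_i x_i,\qquad
\sum_i (x_i'^2-x_i^2)=2\theta\sum_i i\,(x_i-x_i')
\end{equation}
coincide with $x_1,\dots,x_k$.
We take $\kappa:=13+8|\theta|$.
By induction on $k$, we only need to prove that $x_k'=x_k$.

Set $x:=x_k$, $\sigma:=x_1+\dots+x_{k-1}$ and $\delta:=x-x'_k$, and suppose $\delta\ne0$.
Since $\sum_{i<k}x_i'=\sigma+\delta$, we have $\sum_i|x_i'-x_i|\le2|\delta|+2\sigma$.
Therefore $\Delta:=\sum_i(x_i'^2-x_i^2)$ satisfies
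\begin{equation}\label{eq:upper}
|\Delta|\le4|\theta|k(1+\sigma)|\delta| .
\end{equation}
On the other hand, recalling that $x\ge13\sigma^2$:
\begin{itemize}
\item if $\delta<0$, then $\Delta\ge(x+|\delta|)^2-x^2-\sigma^2\ge x|\delta|$;
\item if $0<\delta\le2\sigma$, then $-\Delta\ge x^2-(x-\delta)^2-(\sigma+\delta)^2\ge x\delta$;
\item if $\delta>2\sigma$, then $-\Delta\ge x^2-(x-\delta)(x+\sigma)\ge x\delta/2$.
\end{itemize}
With \eqref{eq:upper} we get $x\le8|\theta|k(1+\sigma)$, a contradiction.
\qed

\subsection{Choice of the generators}
We use the notation of Section~\ref{sub:graph}, with $V\neq0$.

\begin{Lem}\label{lem:face}
There is a nonempty open cone $\mathcal O\subset V$ with the following property.
Let $a_1,\dots,a_r\in N$ have linearly independent images in $\mathcal O$.
Then some generating set of $\Gamma$ contains positive powers $a_1^{m_1},\dots,a_r^{m_r}$ such that every word in these powers is geodesic, and every geodesic word with the same product is a rearrangement of it.
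\end{Lem}
\begin{proof}
Let $\Phi\subset GL(V)$ be the finite group generated by $-\mathrm{id}$ and the action of $\Gamma/N$.
Choose a rational $\Phi$-invariant scalar product and a rational vector $u_0$ with trivial stabilizer.
Put $\ell:=\langle u_0,\cdot\rangle$ and
\[
\mathcal O:=\{u\in V:\ \ell(fu)<\ell(u)\text{ for all }f\in\Phi\setminus\{\mathrm{id}\}\}\ni u_0 .
\]
For $u\in\mathcal O$ we have $\ell(u)>0$, and $|\ell(fu)|\le\ell(u)$ for all $f\in\Phi$.

Define $\phi(ng_v):=\ell(\bar n)$.
Given a generating set $S_0$, there is $C$ such that $|\phi(gs)-\phi(g)|\le C$ for all $g\in\Gamma$ and $s\in S_0$.
Choose the $m_i$ so that the numbers $m_i\ell(\bar a_i)$ have a common value $m>C$, and add the elements $a_i^{\pm m_i}$ to $S_0$.
Along every edge of the new Cayley graph, $\phi$ increases by at most $m$.

A word of length $k$ in the $a_i^{m_i}$ has a product $g$ with $\phi(g)=km$, so it is geodesic.
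Along any other geodesic from $e$ to $g$, each step increases $\phi$ by exactly $m$.
Such a geodesic uses no letter of $S_0$, so it stays in $N$, and hence it uses only the letters $a_i^{m_i}$.
By linear independence, it uses each of them the same number of times as the given word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TEO1}]
Suppose first that $N$ has step at least three.
The polynomial map $(u,v)\mapsto[u,[u,v]]$ from $V\times V$ to $(\nn^3/\nn^4)\otimes\R$ is not zero.
Otherwise the triple bracket would be alternating, and the Jacobi identity would give $\nn^3=\nn^4$.
Hence there are $a,b\in N$ as in Proposition~\ref{prop:engel} with $\bar a,\bar b\in\mathcal O$.

If $N$ has step at most two, then $\Gamma$ contains a copy of $\F$, and so does $N$.
Independence of the three brackets is then a nonempty Zariski-open condition on $V^3$.
Hence there are $a_1,a_2,a_3\in N$ as in Proposition~\ref{prop:three} with images in $\mathcal O$.

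In both cases the images in $V$ are linearly independent, and the hypothesis of the proposition passes to positive powers.
By Lemma~\ref{lem:face}, we get a generating set and a continuum of rays from $e$, each prefix of which is the only geodesic between its endpoints.
Their Busemann points are distinct by Lemma~\ref{lem:crit}(ii).
Orbits are countable, so there is a continuum of orbits.

For the standard generators of $\F$ or of the Engel group, the conclusion of Lemma~\ref{lem:face} holds with all $m_i=1$, as one sees in the abelianization.
\end{proof}

\section{Corrections of bounded cost}\label{sec:bounded}

Let $N$ be torsion-free of step at most two.
Let $w$ be an infinite path, starting at a vertex $o$, in a finite directed graph with edge labels in $N$.
We assume that every edge used by $w$ is used infinitely often.
These edges form a strongly connected graph $E$.
Reading $w$ as the word of its labels, we have the polygon $(X_k)$ of Section~\ref{sub:area}.
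Rearrangements of subpaths are now required to be paths with the same endpoints and the same edges, counted with multiplicity.
We denote by $A_m\subset Z$ the set of changes of all rearrangements of finite subpaths that start after time $m$.

Two subspaces of $V$ are attached to $w$.
The first, $V_E$, is spanned by the vectors $\bar c:=\overline{\tau(c)}$, where $c$ is a closed path at $o$ in $E$.
Two such paths with the same edge multiplicities differ by an element of the commutator subgroup of $\pi_1(E,o)$. Hence their labels differ by an element of $[V_E,V_E]$.
The second, $U$, is the common kernel of the linear functionals that are bounded on $(X_k)$.
All chords lie at bounded distance from $U$. We set
\[
\ww:=[V_E,V_E]+[V,U]\subset\zz .
\]
In this section, constants may depend on $w$, but never on $m$ or $z$.

\begin{Prop}\label{prop:bounded}
Suppose that $w$ is a path in the graph $Y$ of Section~\ref{sub:graph}.
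There is $C$ such that, for all $m\in\N$ and $z\in Z$, some finite subpath after time $m$ can be replaced by a path with the same endpoints, with change exactly $z$, and longer by at most $C(1+\dist(z,\ww))$.
\end{Prop}

We obtain $[V,U]$ by translating arcs, and the rest of $\ww$ by rearranging.
For the first part we need enough chords.
We use the theorem of Stromquist and Woodall \cite{SW85}: \emph{given $r$ non-atomic probability measures on an interval and $\theta\in[0,1]$, there is a union of at most $r$ subintervals that has measure $\theta$ for each of them.}

\begin{Lem}\label{lem:chords}
There is $K$ such that, for all $m$, every $u\in U$ is within distance $K$ of a sum of $K$ chords $X_j-X_i$ with $i,j\ge m$.
\end{Lem}
\begin{proof}
The set of these chords is symmetric, since we do not require $i\le j$.
A functional that is bounded above on it is bounded on $(X_k)$, and so vanishes on $U$.
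Thus its closed convex hull contains $U$.
By Carath\'eodory's theorem, $u$ is within distance $1$ of a convex combination of $\dim V+1$ chords.

It remains to approximate $\theta(X_j-X_i)$ for $\theta\in[0,1]$ and $i<j$.
For each edge used during $[i,j]$, consider the normalized Lebesgue measure on the unit time intervals in which it is used.
The quoted theorem gives at most $|E|$ subintervals of $[i,j]$ whose union contains the fraction $\theta$ of each measure.
After rounding their endpoints to integers, the corresponding chords add up to $\theta(X_j-X_i)+O(1)$.
\end{proof}

\begin{Lem}\label{lem:second}
There is $C$ such that, for all $m\in\N$ and $z\in\ww$, there is $z'\in A_m$ with $\dist(z-z',[V,U])\le C$.
\end{Lem}
\begin{proof}
We compute all changes modulo $[V,U]$.
The bracket of two chords is then $O(1)$, and so is the bracket of a chord with a fixed vector.

Fix closed paths $c,c'$ at $o$ in $E$.
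We claim that, for all $m$ and $M$, the set $A_m$ contains elements of $[V_E,V_E]$ of the forms
\begin{equation}\label{eq:second}
+\tfrac12M^2[\bar c,\bar c']+O(M)\qquad\text{and}\qquad-\tfrac12M^2[\bar c,\bar c']+O(M),
\end{equation}
with constants independent of $m$ and $M$.

Let $k$ be the length of $cc'$.
After time $m$, choose consecutive subpaths $w_1,\dots,w_M$, closed at $o$, each using every edge of $E$ more than $k$ times.
In $w_j$ mark $k+1$ occurrences of each edge.
The marked edges and the arcs between them cut $w_j$ into boundedly many pieces.
Regard the pieces as the edges of a directed multigraph, and remove marked edges that spell $cc'$.
What remains is balanced at every vertex and contains a copy of $E$, so it has an Eulerian circuit $w_j'$ at $o$.
The rearrangement $w_j\mapsto cc'w_j'$ permutes boundedly many pieces. Its change is a sum of boundedly many brackets of chords, hence it is $O(1)$.

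Next, for $j=2,\dots,M$ in turn, move the $j$-th copy of $cc'$ backwards across $w_1'\cdots w_{j-1}'$.
The latter path projects to $\lambda-(j-1)(\bar c+\bar c')$, where $\lambda$ is a chord of $w$.
So this move has change $[\bar c+\bar c',\lambda]=O(1)$.
We have reached $(cc')^Mw_1'\cdots w_M'$ with total change $O(M)$.
Replacing $(cc')^M$ by $c^Mc'^M$ or by $c'^Mc^M$ adds $\binom M2[\bar c,\bar c']$ or $-\binom{M+1}2[\bar c,\bar c']$, respectively.
This proves the claim.

Choose a basis of $\ww/[V,U]$ made of brackets $[\bar c,\bar c']$, and use the associated $\ell^1$-norm.
Fix $M$ so large that the errors in \eqref{eq:second} have norm at most $M^2/4$.
If a vector has a coordinate of absolute value at least $M^2/2$, subtracting a suitable element \eqref{eq:second} lowers its norm by at least $M^2/4$.
Starting from $z$, we repeat this in disjoint subpaths until all coordinates are smaller than $M^2/2$ in absolute value.
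\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $z_0\in\ww$ be closest to $z$.
By Lemma~\ref{lem:second}, a rearrangement between times $m$ and $m'$ has a change $z'$ with
\[
z_0-z'=\sum_l[\bar n_l,u_l]+O(1),\qquad u_l\in U,
\]
where $n_1,n_2,\dots\in N$ are fixed elements projecting to a basis of $V$.
By Lemma~\ref{lem:chords}, each $u_l$ is a sum of $K$ chords after time $m'$, up to a bounded error.
For each of these chords $X_j-X_i$, insert a closed path with label $n_l$ at time $i$, and one with label $n_l^{-1}$ at time $j$.
This adds a bounded length, and by Lemma~\ref{lem:lever}(i) its change is $z_0-z'+O(1)$.
What is still missing is an element of $Z$ of norm $O(1+\dist(z,\ww))$.
We insert it as one more closed path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TEO2}]
Take $N\lhd\Gamma$ torsion-free, of finite index and of step at most two.
Let $\gamma,\eta$ be geodesic rays whose projections to $Y$ have the same set $E$ of edges used infinitely often.
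There are finitely many possible sets $E$.
So, by symmetry, it is enough to show that $b_\gamma-b_\eta$ is bounded above.

After removing initial segments, both projections run in $E$ and start at the same vertex $o$.
After a left translation, $\gamma_0=g_o$ and $\eta=n\eta'$, where $n\in N$ and $\eta'_0=g_o$.
We compare $\eta$ with $\eta'$, and then $\eta'$ with $\gamma$.

Let $k$ be a time at which $\eta'$ lies over $o$, and let $u$ be the projection of its first $k$ steps.
From $\eta_k=n\tau(u)g_o$, a closed path with label $n^{-1}$ leads to
\[
n\tau(u)n^{-1}g_o=z\,\eta'_k,\qquad z:=[\bar n,\overline{\tau(u)}].
\]
Since $\overline{\tau(u)}$ is a chord of $\eta'$, the distance of $z$ from the space $[V,U]$ of $\eta'$ is bounded independently of $k$.
We continue along the projection of $\eta'$, modified after time $k$ by Proposition~\ref{prop:bounded} so as to have change $-z$.
We reach some $\eta'_m$, and obtain $d(\eta_k,\eta_m')\le m-k+C$ with $C$ independent of $k$.
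By Lemma~\ref{lem:crit}(i), $b_{\eta'}\le b_\eta+C$.

With $u$ as before, let $v$ be an initial segment of the projection of $\gamma$, closed at $o$, that uses every edge of $E$ more often than $u$ does.
By Euler's theorem there is a closed path $u'$ at $o$ such that $uu'$ is a rearrangement of $v$.
Its change $z$ belongs to $[V_E,V_E]$.
From $\eta'_k$ we follow $u'$, and then the projection of $\gamma$ after $v$, modified so as to have change $-z$.
This gives $d(\eta'_k,\gamma_m)\le m-k+C'$ for some $m$, with $C'$ independent of $k$.
Hence $b_\gamma\le b_{\eta'}+C'\le b_\eta+C+C'$.
\end{proof}

\section{Corrections of no cost}\label{sec:free}

Let $N$ be torsion-free of step at most two, generated as a group by a finite set $D$.
Let $w$ be an infinite word in $D$ in which every letter occurs infinitely often.
We keep the notation of Section~\ref{sec:bounded}, for the graph with one vertex and one loop for each letter. Thus $V_E=V$ and $\ww=\zz$.

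\begin{Prop}\label{prop:free}
If $N$ has an abelian normal subgroup with cyclic quotient, then $A_m=Z$ for all $m$.
\end{Prop}

The sets $A_m$ decrease. Put $A_\infty:=\bigcap_mA_m$.
Since an element of $A_\infty$ can be realized after any given rearrangement,
\begin{equation}\label{eq:monoid}
A_m+A_\infty\subset A_m\qquad\text{for all }m .
\end{equation}
In particular, $A_\infty$ is a submonoid of $Z$.

\begin{Lem}\label{lem:dense}
We have $A_\infty=Z$ under either of the following assumptions:
\begin{enumerate}[label=(\roman*)]
\item the convex cone generated by $A_\infty$ is $\zz$;
\item there is $R$ such that every $A_m$ meets every closed ball of radius $R$ in $\zz$.
\end{enumerate}
\end{Lem}
\begin{proof}
A ball contains finitely many points of $Z$. So, under (ii), the set $A_\infty$ also meets every closed ball of radius $R$, and (i) holds.
Under (i), the monoid $A_\infty$ is a subgroup of finite index.
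By \eqref{eq:monoid} each $A_m$ is a union of its cosets, so $A_m=A_\infty$ for large $m$.
Given $s,t\in D$, we can make them adjacent after time $m$, in either order.
The two changes differ by $[\bar s,\bar t]$, which therefore belongs to $A_\infty$.
These brackets generate $Z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:free}}
We may assume that $N$ is not abelian.
Then there is a homomorphism $x$ from $N$ onto $\Z$ with abelian kernel. We view $x$ as a functional on $V$.
Choose $v_0\in V$ with $x(v_0)=1$, and put $y:=[v_0,\cdot]$. We have
\begin{equation}\label{eq:star}
[u,v]=x(u)y(v)-x(v)y(u),\qquad \zz=y(\ker x).
\end{equation}
We write $x(s),y(s)$ for $x(\bar s),y(\bar s)$, and we extend $x,y$ linearly to $\R^D$.
We call $h_k:=x(X_k)$ the \emph{height} at time $k$. Its increments are bounded.
Notice that \eqref{eq:star} is unchanged if $(x,y)$ is replaced by $(-x,-y)$.

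\medskip
\textsc{Case 1.} \emph{The function $x$ takes both signs on $D$, and the height is unbounded.}
We may assume that it is unbounded above.
The cone of non-negative vectors of $\R^D$ on which $x$ vanishes is generated by finitely many $\ell_1,\dots,\ell_r\in\N^D$, which we regard as collections of letters.
This cone contains a vector with all entries positive, so the $y(\ell_l)$ span $\zz$.
Let $P$ be the convex cone that they generate.

Given $m$, choose $m'>m$ and disjoint occurrences of the collections $\ell_1,\dots,\ell_r$ between times $m$ and $m'$.
Move all the letters of $\ell_l$ to a time $k_l\ge m'$.
By Lemma~\ref{lem:lever}(ii) and \eqref{eq:star}, the change is
\begin{equation}\label{eq:loops}
z_0+\sum_lh_{k_l}\,y(\ell_l)+O(1),
\end{equation}
where $z_0$ does not depend on the $k_l$, and the error is bounded independently of $m$.

If the height is also unbounded below, each $h_{k_l}$ can be prescribed in $\R$ up to a bounded error, and Lemma~\ref{lem:dense}(ii) applies.

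If it is bounded below, each $h_{k_l}$ can be prescribed in $[h_{m'},\infty)$ up to a bounded error.
Then \eqref{eq:loops} approximates every point of a translate $z_1+P$.
Pick $b\in D$ with $x(b)<0$.
In addition to the previous moves, move an occurrence of $b$ from a late time $i$ back to time $m'$.
This adds $[X_{m'},\bar b]-[X_i,\bar b]+O(1)$ to the change.
By \eqref{eq:star},
\[
[X_i,\bar b]=y(\nu_i),\qquad \nu_i:=h_i\,\delta_b+|x(b)|\,\mathbf n_i\in\R^D,
\]
where $\delta_b$ is the basis vector of $b$, and $\mathbf n_i$ counts the letters up to time $i$.
We have $x(\nu_i)=0$, and all entries of $\nu_i$ tend to $+\infty$.
Hence any given vector of $\zz$ belongs to $P-[X_i,\bar b]$ for large $i$.
Again Lemma~\ref{lem:dense}(ii) applies.

\medskip
\textsc{Case 2.} \emph{The height is bounded.}
Then there are $a,b\in D$ with $x(a)>0>x(b)$.
Moreover $U\subset\ker x$, so $[V,U]=y(U)$.
The words $p:=a^{|x(b)|}$ and $q:=b^{x(a)}$ satisfy $x(p)=-x(q)=:\beta>0$.
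By \eqref{eq:star} and the bound on the height,
\[
[X_i,\bar p]+[X_j,\bar q]=\beta\,y(X_j-X_i)+O(1)\qquad\text{for all }i,j .
\]
So the pair $(p,q)$ can play the role of the pair $(g,g^{-1})$ of Lemma~\ref{lem:lever}(i).

Let $K$ be as in Lemma~\ref{lem:chords}.
Given $m$, choose occurrences of the letters of $K$ copies of $p$ and of $q$ between times $m$ and $m'$.
Move the $l$-th copy of $p$ to a time $i_l$, and the $l$-th copy of $q$ to a time $j_l$, with $i_l,j_l\ge m'$.
The change is
\[
z_0+\beta\,y\Big(\sum_l(X_{j_l}-X_{i_l})\Big)+O(1),
\]
with $z_0$ independent of the $i_l,j_l$, and an error bounded independently of $m$.

Let $z\in\zz$.
By Lemma~\ref{lem:second}, a rearrangement between $m'$ and some $m''$ has a change $z'$ with $z-z_0-z'=\beta\,y(u)+O(1)$ for some $u\in U$.
It does not affect the polygon outside $[m',m'']$.
By Lemma~\ref{lem:chords} we can choose $i_l,j_l\ge m''$ so that the chords add up to $u+O(1)$.
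The total change is $z+O(1)$, and Lemma~\ref{lem:dense}(ii) applies.

\medskip
\textsc{Case 3.} \emph{The function $x$ does not take both signs on $D$.}
We may assume $x\ge0$ on $D$. Let $D_0$ and $D_+$ be the sets of letters with $x=0$ and $x>0$.
Let $Z_0\subset Z$ be the subgroup generated by $y(D_0)$.

Let $c\in D_0$.
Moving $c$ forwards just past the next letter $s\in D_+$ has change $x(s)y(c)$.
Moving it backwards just past the previous letter $s'\in D_+$ has change $-x(s')y(c)$.
Since $D$ is finite, $A_\infty$ contains a positive and a negative multiple of $y(c)$.
Thus it contains a subgroup $Z_1$ of finite index in $Z_0$.

For $s,t\in D_+$, write $s\to t$ if $w$ has infinitely many subwords $sut$ with $u$ a word in $D_0$.
Moving $s$ just past $t$ has a change in $[\bar t,\bar s]+Z_0$.
One coset of $Z_1$ occurs infinitely often among these changes, so by \eqref{eq:monoid} the monoid $A_\infty$ meets $[\bar t,\bar s]+Z_0$.
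Setting $\rho(s):=y(s)/x(s)$, we have
\[
[\bar t,\bar s]=x(s)x(t)\big(\rho(s)-\rho(t)\big).
\]
The relation $\to$ makes $D_+$ a strongly connected graph.
Summing along directed paths, we see that the convex cone generated by $A_\infty$ contains $\rho(s)-\rho(t)$ for all $s,t\in D_+$, as well as $\pm y(c)$ for all $c\in D_0$.
These vectors span $\zz$, so Lemma~\ref{lem:dense}(i) applies.
\qed

\subsection{Busemann points}

\begin{proof}[Proof of Theorem~\ref{TEO3}]
We begin with \ref{Cd}$\Rightarrow$\ref{Ca}.
If $[\Gamma,\Gamma]\simeq\Z$, this is \cite[Theorem A]{BT24}.
Otherwise $\Gamma$ has an abelian normal subgroup with cyclic quotient, and so do its subgroups.
Up to a translation, every Busemann point comes from a ray issued from $e$ in which each letter that occurs does so infinitely often.
We claim that two such rays $\gamma,\eta$ with the same set of letters $D\subset S$ have the same Busemann function.

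Let $u$ be a prefix of $\eta$, of length $k$.
A long prefix $v$ of $\gamma$ has a rearrangement $uu'$, whose change $z$ lies in the commutator subgroup of $N:=\langle D\rangle$.
By Proposition~\ref{prop:free}, a later part of $\gamma$ has a rearrangement with change $-z$.
So some prefix of $\gamma$, of length $m$, has a rearrangement that begins with $u$ and has the same product.
This means that $d(\eta_k,\gamma_m)\le m-k$.
By Lemma~\ref{lem:crit}(i) and symmetry, $b_\gamma=b_\eta$.
Hence there are at most $2^{|S|}$ orbits.

The implication \ref{Ca}$\Rightarrow$\ref{Cb} holds because $\Gamma$ is countable.
The implication \ref{Cb}$\Rightarrow$\ref{Cc} follows from Theorem~\ref{TEO1}, since a torsion-free nilpotent group has the same step as its finite-index subgroups.

Finally, assume \ref{Cc}.
Three elements with independent commutators would generate a copy of $\F$, because the induced map from $\F$ would be injective on its center.
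So Lemma~\ref{lem:skew} applies to the rational bracket of $\Gamma$.
Either $[\Gamma,\Gamma]$ has rank at most two, or the bracket vanishes on a rational hyperplane of $V$.
The preimage of such a hyperplane is an abelian normal subgroup with cyclic quotient.
Thus \ref{Cd} holds unless $[\Gamma,\Gamma]\simeq\Z^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Let $a,b$ be the standard generators of $H$.
The elements $(a,e,b)$, $(b,a,e)$ and $(e,b,a)$ have independent commutators, so Theorem~\ref{TEO1} provides a Cayley graph with a continuum of orbits.

For the union of the standard generating sets of the three factors, the distance is the sum of the three distances.
Each Busemann function is then, up to a constant, a sum of three terms, each of which is a Busemann function of $H$ or the distance from a point of $H$.
By \cite[Theorem A]{BT24} there are finitely many orbits.
\end{proof}

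\subsection{Concluding remarks}

\noindent(i)
The rays of Proposition~\ref{prop:three} in $\F$ all use the same three letters infinitely often.
By the proof of Theorem~\ref{TEO2}, any two of their Busemann functions differ by a bounded function.
So a single class modulo bounded functions can contain a continuum of Busemann points, and the additive constant in Proposition~\ref{prop:bounded} cannot be removed.

\smallskip
\noindent(ii)
The continuum found in \cite{BT24} for the Cartan group is parametrized by directions in the plane.
Ours is parametrized by rapidly increasing sequences, and it is caused by the fact that an arc cannot be translated by a fraction of a generator.

\smallskip
\noindent(iii)
The torsion-free groups left open by Theorem~\ref{TEO3} have step two, commutator subgroup $\Z^2$, and no abelian normal subgroup with cyclic quotient.
An example is $H\times H$.
They satisfy Theorem~\ref{TEO2}, but we do not know whether they have finitely many orbits of Busemann points for every generating set.

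\appendix
\section{Brackets without three independent values}\label{sec:app}

Statements of the following type are classical in the theory of groups of small breadth. We include a proof for completeness.

\begin{Lem}\label{lem:skew}
Let $V,W$ be finite-dimensional $\Q$-vector spaces, and let $[\cdot,\cdot]:V\times V\to W$ be a skew-symmetric bilinear map whose values span $W$.
Assume that $[a,b],[b,c],[c,a]$ are linearly dependent for all $a,b,c\in V$.
If $\dim W\ge3$, then the bracket vanishes on a hyperplane of $V$.
\end{Lem}
\begin{proof}
We first show that some map $[a,\cdot]$ has rank at least two.
Suppose not, and take independent values $[a,b]$ and $[c,d]$.
The brackets of $a$ or $b$ with $c$ or $d$ are multiples of both, so they vanish.
Then $[a+c,\cdot]$ takes both values, a contradiction.

Fix $a$ such that $T:=[a,\cdot]$ has rank at least two.
By assumption,
\begin{equation}\label{eq:span}
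[b,c]\in\spn(Tb,Tc)\qquad\text{whenever $Tb,Tc$ are independent.}
\end{equation}
Such pairs $(b,c)$ are Zariski dense, so $T$ is onto $W$.

Let $Tb\ne0$, and work modulo $\Q\,Tb$.
There $T$ has rank at least two, and by \eqref{eq:span} the vector $[b,c]$ is a multiple of $Tc$ whenever $Tc\neq0$.
Comparing $c$, $c'$ and $c+c'$, with $Tc,Tc'$ independent, shows that the factor does not depend on $c$.
Thus there is a number $\alpha(b)$ with
\[
[b,c]\equiv\alpha(b)\,Tc\pmod{\Q\, Tb}\qquad\text{for all }c .
\]
By skew-symmetry,
\begin{equation}\label{eq:form}
[b,c]=\alpha(b)\,Tc-\alpha(c)\,Tb\qquad\text{whenever $Tb,Tc$ are independent.}
\end{equation}

Choose an open half-space $\Omega\subset V$ disjoint from $\ker T$, bounded by a hyperplane through the origin.
For $b,b'\in\Omega$ there is $c$ with $Tc\notin\spn(Tb,Tb')$, because $\dim W\ge3$.
Expanding $[b+b',c]$ modulo this span gives $\alpha(b+b')=\alpha(b)+\alpha(b')$.
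Hence $\alpha|_\Omega$ is the restriction of a linear functional $\tilde\alpha$.
Identity \eqref{eq:form} holds with $\tilde\alpha$ on a Zariski dense set of pairs, and so everywhere.
In particular $\tilde\alpha\ne0$, and the bracket vanishes on $\ker\tilde\alpha$.
\end{proof}

\end{document}
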